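\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}

\title[Covering numbers, Lipschitz quotients and the curve-flat index]{Covering numbers, Lipschitz quotients and the curve-flat index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaasik and Quilis showed that no compact metric space has all compact metric spaces among its Lipschitz quotients. Their proof rests on a transfinite invariant, the curve-flat index. We prove the theorem in a few lines with the pigeonhole principle, using only that a Lipschitz quotient is Lipschitz and onto.

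We also give a short proof of their main technical theorem, and remove the distortion from it: for each countable ordinal $\alpha$, every compact metric space is isometric to the curve-flat quotient of order $\alpha$ of a compact metric space whose index is at least $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz map $f\colon M\to N$ between (nonempty) metric spaces is a \emph{Lipschitz quotient} if there is $C>0$ such that closed balls satisfy
\begin{equation}\label{eq:colip}
B_N(f(x),r)\subset f(B_M(x,Cr))
\end{equation}
whenever $x\in M$ and $r>0$. Taking $r$ large shows that $f$ is onto. The space $M$ is \emph{universal for Lipschitz quotients onto} a class $\mathcal F$ if it admits such a map onto each member of $\mathcal F$.

The theory of these maps was developed for Banach spaces by Bates, Johnson, Lindenstrauss, Preiss and Schechtman \cite{BJLPS99}. The last four authors found universal spaces for the separable complete geodesic spaces \cite{JLPS02}. Recently, Kaasik and Quilis \cite{KQ26} built a separable complete space that is universal for all separable complete spaces. Their main theorem says that the class of compact spaces, by contrast, has no universal member. Our first aim is an elementary proof of that theorem, in the following stronger form.

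\begin{thmx}\label{thm:A}
For every compact metric space $M$ there is a countable compact ultrametric space that is not a Lipschitz image of any subset of $M$. In particular, $M$ is not universal for Lipschitz quotients onto the compact metric spaces.
\end{thmx}

The proof in \cite{KQ26} uses the transfinite sequence of \emph{curve-flat quotients} $M_{cf}^\alpha$ of Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP22}, and the \emph{curve-flat index} $\alpha_{cf}(M)$ at which this sequence becomes constant (see Section \ref{sec:prelim}). It combines three facts about compact spaces: the index is countable, it does not grow under Lipschitz quotients, and it exceeds any given countable ordinal for a suitable space. We need none of them. Finitely many sets of diameter at most $1/n^2$ cover $M$, and we take a target that has, for every $n$, more points than that at mutual distance $1/n$.

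The principle behind this argument is classical. Covering and packing numbers were studied systematically by Kolmogorov and Tikhomirov \cite{KT59}, and comparing them is the usual way to see that Lipschitz maps do not raise box dimension; see \cite{BK23} for recent work on Lipschitz images. Holszty\'nski \cite{Hol76} used capacity bounds to study spaces that map $1$-Lipschitzly onto every member of a class, and countable compact spaces with prescribed covering numbers appear in \cite{MZ90}. Our only claim here is the observation that this principle settles the problem of \cite{KQ26}.

\medskip

Kaasik and Quilis in fact prove a refinement \cite[Theorem 4.4]{KQ26}. Given a compact purely $1$-unrectifiable space $P$, they rule out a compact universal space even for the class of compact $Y$ with $Y_{cf}^{\omega_1}$ bi-Lipschitz equivalent to $P$. Our example gives this as well, after taking a cone and a product.

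\begin{thmx}\label{thm:B}
Let $M$ and $P$ be compact metric spaces, with $P$ purely $1$-unrectifiable. There is a compact metric space $Y$ that is not a Lipschitz image of any subset of $M$, and such that $Y_{cf}^\beta$ is isometric to $P$ for every ordinal $\beta\geq1$.
\end{thmx}

The longest part of \cite{KQ26} is the construction of compact spaces of large index. It is no longer needed for non-universality, but it is interesting for its own sake, and our second aim is to simplify it too.

\begin{thmx}\label{thm:C}
Let $M$ be a compact metric space and $\alpha$ a countable ordinal. Then $M$ is isometric to $N_{cf}^\alpha$ for some compact metric space $N$ with $\alpha_{cf}(N)=\alpha+\alpha_{cf}(M)$.
\end{thmx}

In \cite[Theorem 6.15]{KQ26} this is obtained with a $(1+\varepsilon)$-isometry, and with an isometry when $M$ is geodesic, purely $1$-unrectifiable, or a segment with a gap. The case $\alpha=1$ of Theorem \ref{thm:C} completes the answer given there to a question from \cite[Remark 6.9]{Flo24}: every compact metric space is the curve-flat quotient of a compact one.

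We keep two ideas from \cite{KQ26}. One is to use the stars of a complete graph. They correspond to the arms of the gapped graph of that paper, which draws in turn on the cobweb of \cite{BVW11}. The other is to replace edges by inductively constructed spaces that collapse at a later stage. In \cite{KQ26} such pieces are glued to a snowflake of $M$, and every intermediate quotient of the resulting space is computed. We instead use graphs as additional coordinates over $M$. The metric is then an explicit maximum, and two inequalities replace the computation of the intermediate quotients.

Section \ref{sec:prelim} collects definitions and two standard lemmas, none of which is needed for Theorem \ref{thm:A}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:counting}, and Theorem \ref{thm:C} is proved, independently, in Section \ref{sec:high}. The last section reviews the questions of \cite{KQ26}.

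\section{Preliminaries}\label{sec:prelim}

We write $\lambda$ for Lebesgue measure on $\R$ and $\mathcal H^1$ for one-dimensional Hausdorff measure. A metric space is \emph{purely $1$-unrectifiable} if no subset of $\R$ of positive measure admits a bi-Lipschitz embedding into it.

\subsection{Curve-flat quotients}

Let $(X,\sigma)$ be a pseudometric space. By a \emph{fragment from $p$ to $q$} we mean a $1$-Lipschitz map $\varphi\colon K\to(X,\sigma)$, where $K\subset\R$ is compact, $\varphi(\min K)=p$ and $\varphi(\max K)=q$. Put
\begin{equation}
\gap(\varphi):=\lambda([\min K,\max K]\setminus K),\qquad \sigma_{cf}(p,q):=\inf_\varphi\gap(\varphi),
\end{equation}
where $\varphi$ runs over the fragments from $p$ to $q$. Fragments can be reversed and concatenated, and $K$ may consist of two points, so $\sigma_{cf}$ is a pseudometric with $\sigma_{cf}\leq\sigma$. It vanishes on pairs joined by a Lipschitz curve. Define a decreasing transfinite sequence of pseudometrics on $X$ by
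\begin{equation}
\sigma^0:=\sigma,\qquad \sigma^{\beta+1}:=(\sigma^\beta)_{cf},\qquad \sigma^\beta:=\inf_{\gamma<\beta}\sigma^\gamma\quad\text{for limit }\beta.
\end{equation}
Superscripts on pseudometrics always have this meaning. Note that $(\sigma^\alpha)^\beta=\sigma^{\alpha+\beta}$.

The \emph{curve-flat quotient} $X_{cf}^\beta$ is the metric space obtained from $(X,\sigma^\beta)$ by identifying points at distance zero. The \emph{curve-flat index} $\alpha_{cf}(X)$ is the least $\beta$ with $\sigma^{\beta+1}=\sigma^\beta$; from there on the sequence is constant. We quote one fact: a metric space $(X,d)$ satisfies $d_{cf}=d$ if and only if it is purely $1$-unrectifiable \cite[Proposition 5.5]{AGPP22}. So the index is also the least $\beta$ for which $X_{cf}^\beta$ is purely $1$-unrectifiable.

\subsection{Lipschitz maps and curve-flat distances}

The next two lemmas are known from \cite[Section 5]{AGPP22}. We give their short proofs.

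\begin{lemma}\label{lem:functor}
Let $L>0$ and let $f\colon(X,\sigma)\to(Y,\tau)$ be an $L$-Lipschitz map between pseudometric spaces. Then $f\colon(X,\sigma^\beta)\to(Y,\tau^\beta)$ is $L$-Lipschitz for every ordinal $\beta$.
\end{lemma}

\begin{proof}
If $\varphi\colon K\to X$ is a fragment from $p$ to $q$, then $t\mapsto f(\varphi(t/L))$, defined on $LK$, is a fragment from $f(p)$ to $f(q)$ with gap $L\gap(\varphi)$. This is the successor step of an induction on $\beta$. At limit steps, take infima.
\end{proof}

Suppose $f$ is onto and preserves distances. Applying the lemma to $f$ and to a right inverse of $f$ gives
\begin{equation}\label{eq:pullback}
\sigma^\beta(p,q)=\tau^\beta(f(p),f(q))\qquad\text{for all }\beta.
\end{equation}
In particular, it makes no difference whether points at distance zero are identified at every stage, as in \cite{AGPP22}, or only at the end.

\begin{lemma}\label{lem:flat}
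Let $f\colon(X,\sigma)\to(M,d)$ be a $1$-Lipschitz map from a pseudometric space to a metric space. If $\mathcal H^1(f(\varphi(K)))=0$ for every fragment $\varphi\colon K\to(X,\sigma)$, then $f$ is $1$-Lipschitz on $(X,\sigma_{cf})$.
\end{lemma}

\begin{proof}
Let $\varphi\colon K\to X$ be a fragment from $p$ to $q$. The function $g(t):=d(f(p),f(\varphi(t)))$ is $1$-Lipschitz on $K$. The set $g(K)$ is null, being a $1$-Lipschitz image of $f(\varphi(K))$. Extend $g$ affinely over each component of $[\min K,\max K]\setminus K$. The extension is $1$-Lipschitz, and its range contains $[0,d(f(p),f(q))]$. Hence $d(f(p),f(q))\leq\lambda(g(K))+\gap(\varphi)=\gap(\varphi)$.
\end{proof}

\section{Non-universality in the compact case: A counting argument}\label{sec:counting}

Let $(e_j)_{j\in\N}$ be the unit vector basis of the sequence space $c_0$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
For each $n\in\N$, cover $M$ by finitely many sets of diameter at most $1/n^2$, say by $m_n$ of them. Choose pairwise disjoint sets $J_n\subset\N$ with $|J_n|=m_n+1$, and put
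\begin{equation}\label{eq:target}
N:=\{0\}\cup\{e_j/n\colon n\in\N,\ j\in J_n\}\subset c_0.
\end{equation}
This is a convergent sequence together with its limit, so it is countable and compact. It is ultrametric because $\|u-v\|=\max\{\|u\|,\|v\|\}$ for distinct $u,v\in N$.

Suppose that an $L$-Lipschitz map sends a subset of $M$ onto $N$. Fix $n>L$, and pick a preimage of $e_j/n$ for each $j\in J_n$. Two of these $m_n+1$ points lie in the same member of the $n$-th cover. Their images are at distance $1/n$, so $1/n\leq L/n^2$. This contradicts $n>L$.

Lipschitz quotients are Lipschitz and onto, so $N$ is not a Lipschitz quotient of $M$.
\end{proof}

For the refinement, we place $N$ inside a factor that collapses at the first step.

\begin{proof}[Proof of Theorem \ref{thm:B}]
With $N$ as in \eqref{eq:target}, the set $S:=\{tu\colon t\in[0,1],\ u\in N\}\subset c_0$ is compact. Let $d$ be the metric of $P$, and give $Y:=P\times S$ the maximum metric $\rho$. Since $Y$ contains an isometric copy of $N$, it is not a Lipschitz image of any subset of $M$.

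A segment joins $(p,s)$ to $(p,0)$ in $Y$, so these two points are at $\rho_{cf}$-distance zero. Lemma \ref{lem:functor}, applied to the $1$-Lipschitz maps $(p,s)\mapsto p$ and $p\mapsto(p,0)$, now gives
\begin{equation}
\rho^\beta\big((p,s),(q,t)\big)=\rho^\beta\big((p,0),(q,0)\big)=d^\beta(p,q)\qquad\text{for all }\beta\geq1.
\end{equation}
Finally, $d^\beta=d$ because $P$ is purely $1$-unrectifiable.
\end{proof}

\begin{remark}\label{rem:continua}
For Lipschitz quotients there is also a topological obstruction, which relies on a much harder result. Waraszkiewicz \cite{War34} proved that no compact connected metric space maps continuously onto every compact connected subset of $\R^2$ (see also \cite{KP17}). Fix a component $Q$ of a compact metric space $M$, and let $f$ be a Lipschitz quotient from $M$ onto a connected space $W$. The map $f$ is closed, and it is open by \eqref{eq:colip}, so $f(U)=W$ for every nonempty clopen $U\subset M$. Since $Q$ is the intersection of the clopen sets containing it, compactness shows that every fibre of $f$ meets $Q$. Thus $f(Q)=W$. It follows that $M$ is not universal for Lipschitz quotients onto the compact subsets of $\R^2$.
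\end{remark}

\section{Curve-flat quotients of countable order: An isometric realization}\label{sec:high}

We prove Theorem \ref{thm:C} in a form that is convenient for induction.

\begin{theorem}\label{thm:general}
Let $(M,d)$ be a compact metric space, $\alpha$ a countable ordinal and $\varepsilon>0$. There are a compact metric space $(N,\rho)$ and a surjection $\pi\colon N\to M$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho^\alpha(p,q)=d(\pi(p),\pi(q))$ for all $p,q\in N$;\label{it:isom}
\item $\rho(p,q)\leq\max\{d(\pi(p),\pi(q)),\varepsilon\}$ for all $p,q\in N$;\label{it:small}
\item $\alpha_{cf}(N)=\alpha+\alpha_{cf}(M)$.\label{it:index}
\end{enumerate}
\end{theorem}

By \ref{it:isom}, the map $\pi$ induces an isometry of $N_{cf}^\alpha$ onto $M$. If $\varepsilon\leq\diam(M)$, then \ref{it:isom} and \ref{it:small} show that $\diam(N)=\diam(M)$, and that any right inverse of $\pi$ preserves the distance of diametral pairs. So we also recover the side conditions of \cite[Theorem 6.15]{KQ26}.

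Here is the idea when $\alpha=1$. Cover $M$ by $m$ tiny closed sets, and take a complete graph on $m$ vertices whose edges are short, but much longer than the diameters of these sets. Over each point of the $i$-th set, place the \emph{star} of the $i$-th vertex, that is, the union of the half-edges leaving it. Any two stars meet, so we can move within a fibre at no curve-flat cost and then jump straight to any other fibre. On the other hand, a short piece of the graph meets at most two stars, so in a short time a fragment can only pass over two of the tiny sets. Using one graph for each scale forces every fragment to have a null projection to $M$. For larger $\alpha$, half-edges are replaced by spaces that turn into intervals at a stage below $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We use induction on $\alpha$. For $\alpha=0$, let $\pi$ be the identity of $M$. Now let $\alpha>0$, and assume the theorem for all smaller ordinals.

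\smallskip
\noindent\textbf{Part 1: The stars.}
Choose a sequence $(\beta_k)_{k\in\N}$ of ordinals below $\alpha$ in which each ordinal below $\alpha$ occurs infinitely often. Apply the induction hypothesis to $[0,1]$ and $\beta_k$, with $1$ in place of $\varepsilon$. We get a compact metric space $(T_k,\tau_k)$ of diameter at most $1$ and a surjection $h_k\colon T_k\to[0,1]$ with
\begin{equation}\label{eq:Tk}
\tau_k^{\beta_k}(s,t)=|h_k(s)-h_k(t)|\qquad(s,t\in T_k).
\end{equation}
The curve-flat pseudometric of $[0,1]$ is zero and $\beta_k+1\leq\alpha$, so $\tau_k^\alpha=0$ by \eqref{eq:pullback}. Fix points $0_k,1_k\in T_k$ with $h_k(0_k)=0$ and $h_k(1_k)=1$.

Put $r_k:=\varepsilon/k$. Cover $M$ by closed sets $A_{k,1},\dots,A_{k,m_k}$ of diameter at most $r_k/k$, repeating a set if necessary so that $m_k\geq2$. Give $Z_k:=T_k^{m_k}$ the metric
\begin{equation}
\zeta_k(z,w):=r_k\max_{i}\tau_k(z(i),w(i)).
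\end{equation}
For $i\leq m_k$, the $i$-th \emph{star} is
\begin{equation}
S_{k,i}:=\{z\in Z_k\colon z(i)=1_k,\text{ and }z(j)\neq0_k\text{ for at most one }j\neq i\}.
\end{equation}
Write $\mathbf 1_I$ for the point of $Z_k$ that equals $1_k$ on the index set $I$ and $0_k$ elsewhere. The definition gives three properties.
\begin{enumerate}[label=(S.\arabic*)]
\item $S_{k,i}$ is a union of $m_k-1$ isometric copies of $(T_k,r_k\tau_k)$, all containing $\mathbf 1_{\{i\}}$.\label{S1}
\item Any two stars meet, since $\mathbf 1_{\{i,j\}}\in S_{k,i}\cap S_{k,j}$.\label{S2}
\item A point of a star has at most two coordinates different from $0_k$.\label{S3}
\end{enumerate}

\smallskip
\noindent\textbf{Part 2: The space.}
For $x\in M$, let $F_k(x)$ be the union of the stars $S_{k,i}$ for which $x\in A_{k,i}$. Define
\begin{equation}
N:=\Big\{(x,z)\in M\times\prod_{k\in\N}Z_k\colon z_k\in F_k(x)\text{ for every }k\Big\},\qquad\pi(x,z):=x,
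\end{equation}
with the metric
\begin{equation}
\rho\big((x,z),(y,w)\big):=\max\Big\{d(x,y),\ \sup_k\zeta_k(z_k,w_k)\Big\}.
\end{equation}
Since $\diam(Z_k)\leq r_k\to0$, this formula metrizes the product topology of $M\times\prod_kZ_k$. The condition $z_k\in F_k(x)$ says that $(x,z_k)$ lies in the closed set $\bigcup_iA_{k,i}\times S_{k,i}$, so $N$ is compact. The map $\pi$ is onto because each $F_k(x)$ is nonempty, and \ref{it:small} holds because $r_k\leq\varepsilon$.

Define $H_{k,i}\colon N\to[0,1]$ by $H_{k,i}(x,z):=h_k(z_k(i))$. The coordinate map $(x,z)\mapsto z_k(i)$ from $N$ to $T_k$ is $r_k^{-1}$-Lipschitz, so Lemma \ref{lem:functor} and \eqref{eq:Tk} yield
\begin{equation}\label{eq:H}
r_k\,|H_{k,i}(p)-H_{k,i}(q)|\leq\rho^{\beta_k}(p,q)\qquad(p,q\in N).
\end{equation}

\smallskip
\noindent\textbf{Part 3: The quotient of order $\alpha$.}
The next two claims together prove \ref{it:isom}.

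\begin{claim}\label{claim:upper}
$\rho^\alpha(p,q)\leq d(\pi(p),\pi(q))$ for all $p,q\in N$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:upper}]
We first show that $\rho^\alpha$ vanishes on each fibre $\pi^{-1}(x)=\{x\}\times\prod_kF_k(x)$. Freezing all coordinates except $z_k$ gives a slice of the fibre isometric to $F_k(x)$. Since $\tau_k^\alpha=0$, Lemma \ref{lem:functor} shows that $\rho^\alpha$ vanishes on each copy of $(T_k,r_k\tau_k)$ in this slice. It therefore vanishes on each star of the slice by \ref{S1}, and on the whole slice by \ref{S2}.

Let $p$ and $q$ lie in the same fibre. Replace the coordinates $z_1,\dots,z_n$ of $p$, one at a time, by those of $q$, and call the resulting point $p_n$. Each step stays in a slice, so
\begin{equation}
\rho^\alpha(p,q)=\rho^\alpha(p_n,q)\leq\rho(p_n,q)\leq r_{n+1}\longrightarrow0.
\end{equation}

Now let $x,y\in M$ be arbitrary. By \ref{S2} we can choose $z_k\in F_k(x)\cap F_k(y)$ for every $k$. The points $(x,z)$ and $(y,z)$ belong to $N$ and are at $\rho$-distance $d(x,y)$. Since $\rho^\alpha\leq\rho$ and $\rho^\alpha$ vanishes on both fibres, the claim follows from the triangle inequality.
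\end{proof}

\begin{claim}\label{claim:lower}
The map $\pi\colon(N,\rho^\beta)\to(M,d)$ is $1$-Lipschitz for every $\beta\leq\alpha$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:lower}]
The statement is clear for $\beta=0$, and it passes to limit ordinals. Assume it for some $\beta<\alpha$, and let $\varphi\colon K\to(N,\rho^\beta)$ be a fragment. By Lemma \ref{lem:flat}, the statement for $\beta+1$ follows once we show that $\mathcal H^1(\pi(\varphi(K)))=0$.

Take any $k$ with $\beta_k=\beta$. Split $K$ into at most $2\diam(K)/r_k+1$ nonempty pieces of diameter at most $r_k/2$. Fix a piece $J$ and a point $s\in J$. For each $t\in J$, the definition of $N$ provides an index $i$ with
\begin{equation}
\pi(\varphi(t))\in A_{k,i}\qquad\text{and}\qquad H_{k,i}(\varphi(t))=1.
\end{equation}
Since $\rho^\beta(\varphi(s),\varphi(t))\leq r_k/2$, inequality \eqref{eq:H} gives $H_{k,i}(\varphi(s))\geq1/2$. By \ref{S3}, at most two indices $i$ satisfy this last condition, which does not involve $t$. Hence two of the sets $A_{k,i}$ cover $\pi(\varphi(J))$.

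It follows that $\pi(\varphi(K))$ is covered by sets whose diameters add up to at most
\begin{equation}
2\left(\frac{2\diam(K)}{r_k}+1\right)\frac{r_k}{k}\leq\frac{4\diam(K)+2\varepsilon}{k}.
\end{equation}
There are arbitrarily large $k$ with $\beta_k=\beta$, so $\mathcal H^1(\pi(\varphi(K)))=0$.
\end{proof}

\noindent\textbf{Part 4: The index.}
Let $\beta<\alpha$, and take $k$ with $\beta_k=\beta$. Fix $x\in M$, an index $i$ with $x\in A_{k,i}$, and an index $j\neq i$. Both $\mathbf 1_{\{i\}}$ and $\mathbf 1_{\{i,j\}}$ lie in $F_k(x)$, so there are $p,q\in\pi^{-1}(x)$ with $H_{k,j}(p)=0$ and $H_{k,j}(q)=1$. Then $\rho^\beta(p,q)\geq r_k$ by \eqref{eq:H}, whereas $\rho^\alpha(p,q)=0$. Thus the sequence of pseudometrics is not yet constant at any $\beta<\alpha$, and $\alpha_{cf}(N)\geq\alpha$.

By \ref{it:isom} and \eqref{eq:pullback}, we have $\rho^{\alpha+\gamma}(p,q)=d^\gamma(\pi(p),\pi(q))$ for all $p,q\in N$ and every ordinal $\gamma$. So $\rho^{\alpha+\gamma+1}=\rho^{\alpha+\gamma}$ exactly when $d^{\gamma+1}=d^\gamma$. This proves \ref{it:index}.
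\end{proof}

\section{Open problems}

Section \ref{sec:counting} settles several of the questions at the end of \cite{KQ26}. The target \eqref{eq:target} is countable, hence purely $1$-unrectifiable and of index $0$. So no compact space is universal for Lipschitz quotients onto the purely $1$-unrectifiable compact spaces, or onto the compact spaces of index below a given $\alpha\geq1$. These are the first two cases of \cite[Question 2]{KQ26}. Subsets of the plane are doubling and have finite Nagata dimension, so Remark \ref{rem:continua} gives a negative answer to the universality part of \cite[Question 1]{KQ26} in all three of its cases. Neither argument covers the last case of their Question 2.

\begin{question}[\cite{KQ26}]
Can a single compact metric space have every compact subset of $\R$ as a Lipschitz quotient?
\end{question}

The spaces of Theorem \ref{thm:general} use graphs with more and more vertices, and the construction gives no control of dimension. The questions of \cite{KQ26} about the index in finite dimensions therefore remain.

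\begin{question}[\cite{KQ26}]
Is the curve-flat index bounded by a countable ordinal on the compact doubling spaces, or at least on the compact subsets of a fixed $\R^n$?
\end{question}

\end{document}
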